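\documentclass[11pt]{amsart}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{tikz}
\usepackage[margin=1.0in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\sfG}{\mathsf{G}}
\newcommand{\hp}{\mathsf{hp}^{\pi}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sh}{sh}

\title[Flagged Grothendieck enumerators and Bazin's identity]{Flagged Grothendieck enumerators and Bazin's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Hamel--Goulden-type formulas for flagged Grothendieck enumerators due to Adilzhan and Yeliussizov. All enumerators in such a formula are minors of one matrix, and the formula is Bazin's identity for these minors. The signs come from the fact that ribbons do not cross.
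\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper, we derive the ribbon decomposition formulas of Adilzhan and Yeliussizov \cite{ay26} from the ordinary Lindstr\"om--Gessel--Viennot (LGV) lemma and elementary linear algebra.

\medskip

Hamel and Goulden \cite{hg} showed that each outer decomposition of a skew shape into ribbons gives a determinant for its Schur function. The Jacobi--Trudi, Giambelli and Lascoux--Pragacz \cite{lasp} determinants are special cases, see also \cite{cyy, fk, ay25}. In \cite{ay26} this theorem was extended to {\it flagged Grothendieck enumerators}, a family which covers the canonical refined stable Grothendieck polynomials of \cite{hwang} together with their duals. The proof there applies Talaska's formula \cite{tal} to a lattice with directed cycles, built from the decomposition. It needs a bijection between flows and triples of tableaux, followed by a long analysis of the signs of cycles and of non-identity permutations.

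\medskip

We follow an older method. Lascoux and Pragacz \cite{lasp} obtained their ribbon formula from an identity of Bazin \cite{bazin} on maximal minors. The work closest to ours is that of Kim and Yoo \cite{ky}, who used the same identity to prove and generalize the Hamel--Goulden formula for Macdonald's ninth variation of Schur functions. Their basic identities \cite[\textsection\,3]{ky} already have signed entries and a $(k-1)$-st power, and they vary one boundary of a skew shape while the other is fixed. Okada \cite[Thm.~1.2]{okada} proved a Sylvester-type identity in which both the rows and the columns of a minor vary, and deduced skew Giambelli formulas. Our contribution is to show that the formulas of \cite{ay26}, with their induced flags, negative shapes and hook-pipe signs, are identities of this kind.

\subsection{Main result}
We prove the main theorem of \cite{ay26} for all shapes, decompositions and flags. The notation is recalled in \textsection\,\ref{sec:shapes}--\ref{sec:det}.

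\begin{theorem}[{\cite[Thm.~1.1]{ay26}}, cf. Theorem~\ref{thm:main}]
For every skew shape $\lambda/\mu$ of signatures with $\sfG$-flags $\mathbf{a}, \mathbf{b}$, and every outer ribbon decomposition $(\theta_1, \ldots, \theta_k)$ of it with pipe function $\pi$, we have
$$
\sfG^{\mathbf{a}, \mathbf{b}}_{\lambda/\mu}
= (-1)^{\hp_{\lambda/\mu}} \cdot \bigl(\sfG^{\mathbf{a}^{\varepsilon}, \mathbf{b}^{\varepsilon}}_{\varepsilon}\bigr)^{1-k}
\cdot \det \left[ (-1)^{\hp_{\theta_i \# \theta_j}} \, \sfG^{\mathbf{a}^{ij}, \mathbf{b}^{ij}}_{\theta_i \# \theta_j} \right]_{1 \le i,j \le k}.
$$
\end{theorem}

\subsection{Tools and main points of the proof}
The LGV lemma \cite{lin, gv} is the only result that we quote without proof. The argument has three parts.
\begin{itemize}
\item {\bf One matrix.} Without flags, the enumerators of all shapes are minors of a single matrix. This follows from an acyclic lattice which does not depend on the decomposition.

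\item {\bf Flags as a specialization.} Imposing flags amounts to setting some variables to zero. The same substitution produces the given flags and all the induced flags.

\item {\bf Noncrossing exchanges.} We regard all minors as maximal minors of a wider matrix. Then $\theta_i \# \theta_j$ differs from the empty shape $\varepsilon$ by an exchange of one column, and $\lambda/\mu$ differs from it by $k$ exchanges. These exchanges do not cross, which determines the signs in Bazin's identity for positive and negative shapes at once.
\end{itemize}

\subsection{Outline of the paper}
In \textsection\,\ref{sec:shapes}--\ref{sec:rd} we recall shapes, enumerators and ribbon decompositions. In \textsection\,\ref{sec:det} we recall induced flags and state the formula. In \textsection\,\ref{sec:bazin} we prove the form of Bazin's identity that we need. In \textsection\,\ref{sec:proof} we prove the theorem. In \textsection\,\ref{sec:spec} we comment on other matrices.

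\section{Signatures and signed shapes}\label{sec:shapes}

The objects in \textsection\,\ref{sec:shapes}--\ref{sec:det} are those of \cite{ay26}, written in coordinates suited to our proof (see also Remark~\ref{rem:conv}).

Let $[n] := \{1, \ldots, n\}$. We draw {\it cells} $(i,j) \in \ZZ^2$ as unit squares in matrix coordinates, and $j - i$ is the {\it content} of $(i,j)$. Each unit edge of the grid separates a cell of some content $c - 1$ from a cell of content $c$. We call $c$ the {\it position} of this edge.

\begin{definition}[Signatures]
A {\it signature} of length $n \ge 0$ is a sequence of integers $\lambda = (\lambda_1 \ge \cdots \ge \lambda_n)$. It is determined by the set
$$
S(\lambda) := \{s_1(\lambda) > \cdots > s_n(\lambda)\}, \qquad s_i(\lambda) := \lambda_i - i + 1.
$$
Its {\it boundary} $\partial\lambda$ is the up-right lattice path which comes from the far left along the bottom of row $n$, goes through the right edges of the cells $(n, \lambda_n), \ldots, (1, \lambda_1)$, and leaves along the top of row $1$. This path has one edge in each position, and the vertical ones have positions $S(\lambda)$.
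\end{definition}

\begin{definition}[Shapes]
For signatures of equal length, $\mu \subseteq \lambda$ means that $\mu_i \le \lambda_i$ for all $i$. A (skew) {\it shape} $\lambda/\mu$ is a pair of signatures with $\mu \subseteq \lambda$ (a {\it positive} shape) or $\lambda \subseteq \mu$ (a {\it negative} shape), and $-\lambda/\mu := \mu/\lambda$. When $\lambda = \mu$ the distinction has no effect, and we treat the shape as positive. The {\it diagram} $D(\lambda, \mu)$ consists of the cells between $\partial\lambda$ and $\partial\mu$. The {\it null strips} are the common edges of $\partial\lambda$ and $\partial\mu$, apart from their two common infinite rays.
\end{definition}

\section{Flagged Grothendieck enumerators}\label{sec:fg}

Let $\mathbf{x} = (x_1, \ldots, x_m)$, $\mathbf{U} = (u_{i,j})_{i,j \in \ZZ}$ and $\mathbf{V} = (v_{i,j})_{i,j \in \ZZ}$. We work in the ring $\mathcal{R}$ of all formal power series in these variables with integer coefficients. The number $m \ge 0$ is arbitrary, so our identities also hold, monomial by monomial, for infinitely many variables $\mathbf{x}$.

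\begin{definition}[Trio tableaux]
A {\it trio tableau} of shape $\lambda/\mu$ consists of signatures $\nu \subseteq \mu$ and $\tau \supseteq \lambda$ with $\nu \subseteq \tau$, and three fillings:

(i) a semistandard filling $T^{\circ}$ of $D(\mu, \nu)$ by integers;

(ii) a semistandard filling $T$ of $D(\tau, \nu)$ by elements of $[m]$;

(iii) a reverse semistandard filling $T^{\bullet}$ of $D(\tau, \lambda)$ by integers (rows weakly decrease and columns strictly decrease).

An entry $r$ in a cell of content $c$ has weight $v_{r, r+c}$ in $T^{\circ}$, weight $x_r$ in $T$, and weight $u_{r, r-c}$ in $T^{\bullet}$. The weight of the trio tableau is the product of the weights of its entries.
\end{definition}

\begin{definition}[Flags and enumerators]
For a shape with $n$ rows, {\it $\sfG$-flags} are sequences $\mathbf{a} = (a_1 \le \cdots \le a_n)$ and $\mathbf{b} = (b_1 \ge \cdots \ge b_n)$ in $\ZZ \cup \{-\infty\}$. The {\it flagged Grothendieck enumerator} $\sfG^{\mathbf{a}, \mathbf{b}}_{\lambda/\mu} = \sfG^{\mathbf{a}, \mathbf{b}}_{\lambda/\mu}(\mathbf{x}; \mathbf{U}, \mathbf{V})$ is the sum of the weights of the trio tableaux of shape $\lambda/\mu$ whose entries in each row $i$ are at most $a_i$ in $T^{\circ}$ and at most $b_i$ in $T^{\bullet}$. We write $\sfG_{\lambda/\mu}$ for the sum over all trio tableaux, with no bounds.
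\end{definition}

A monomial determines the entries and the number of cells of each filling, so it is the weight of only finitely many trio tableaux of a given shape. Hence these sums lie in $\mathcal{R}$. The enumerators of a shape $\kappa/\kappa$ have constant term $1$, so they are invertible.

\section{Signed ribbon decompositions}\label{sec:rd}

From now on we fix a shape $\lambda/\mu$.

\subsection{Pipe functions and decompositions}
A {\it pipe function} $\pi : \ZZ \to \{0,1\}^2$ has the form $\pi(c) = (\chi(c), \chi(c+1))$, where $\chi$ is the indicator function of a set $K \subset \ZZ$. As in \cite{ay26}, it is required to be {\it compatible} with $\lambda/\mu$. This means that $K$ lies in the smallest interval containing $S(\lambda) \cup S(\mu)$.

A cell of content $c$ carries a {\it hook pipe} if exactly one of $c, c+1$ is in $K$. For a negative shape $\rho/\sigma$, let $\hp_{\rho/\sigma}$ be the number of cells of $D(\rho, \sigma)$ carrying hook pipes. For a positive shape, let $\hp_{\rho/\sigma} := 0$.

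The {\it infinite ribbon} $\hat\theta$ has one cell of each content. Its cell of content $c$ is directly above its cell of content $c-1$ if $c \in K$, and directly to the right of it otherwise. Its top row is row $1$. The translates of $\hat\theta$ by the vectors $(t,t)$, $t \in \ZZ$, partition the set of all cells and are called {\it tiles}.

\begin{definition}[Outer decompositions]
The {\it outer ribbon decomposition} $(\theta_1, \ldots, \theta_k)$ of $\lambda/\mu$ with pipe function $\pi$ lists, in any order, the edgewise connected components of the intersections of $D(\lambda, \mu)$ with the tiles, and the null strips whose two adjacent cells lie in one tile.

We traverse the tiles towards the northeast if $\lambda/\mu$ is positive, and towards the southwest if it is negative. Let $p_i$ and $q_i$ be the positions of the edges through which the tile of $\theta_i$ enters and leaves $\theta_i$. For a null strip, $p_i = q_i$ is its position.
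\end{definition}

If the head and the tail of $\theta_i$ in the sense of \cite{ay26} have contents $c$ and $c'$, then $(p_i, q_i)$ equals $(c, c'+1)$ for positive shapes and $(c+1, c')$ for negative shapes.

\subsection{The Hamel--Goulden operation}

\begin{definition}[Ribbon shapes]\label{def:sh}
Let $p \le q$. Delete the last row of $\hat\theta$ if $p \in K$, and its first row if $q \in K$. Translate the result along the diagonals so that its rows are numbered from $1$. In these rows, call the cells to the left of the ribbon {\it inner}, and the cells to its right {\it outer}. In addition,

(i) the ribbon cells of content less than $p$ are inner if $p \notin K$, and outer if $p \in K$;

(ii) the ribbon cells of content at least $q$ are outer if $q \notin K$, and inner if $q \in K$.

Then $\sh(p,q)$ is the positive shape $\rho/\sigma$ for which $(i,j)$ is inner exactly when $j \le \sigma_i$, and outer exactly when $j > \rho_i$. It is denoted by $\sh[p, q-1]_{\hat\theta}$ in \cite{ay26}.
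\end{definition}

\begin{definition}[The $\#$-operation and the empty shape]
For either sign of $\lambda/\mu$, let
$$
\theta_i \# \theta_j :=
\begin{cases}
\sh(p_i, q_j), & \text{if } p_i \le q_j, \\
-\sh(q_j, p_i), & \text{if } p_i > q_j.
\end{cases}
$$
The {\it empty shape} is $\varepsilon := \kappa/\kappa$, where $\partial\kappa$ goes through the left edges of all rows of $\hat\theta$ except the last. In other words, $S(\kappa) = K$.
\end{definition}

\section{Ribbon decomposition determinants}\label{sec:det}

\subsection{Induced flags}
Fix $\sfG$-flags $\mathbf{a}, \mathbf{b}$ for $\lambda/\mu$. For $c \in \ZZ$ let
$$
\overline{a}(c) := \max\{a_i : s_i(\mu) \ge c\}, \qquad \overline{b}(c) := \max\{b_i : s_i(\lambda) \le c\},
$$
where $\max \varnothing = -\infty$. The function $\overline{a}$ weakly decreases and $\overline{b}$ weakly increases.

\begin{definition}[Induced flags]
The {\it induced flags} of any shape $\rho/\sigma$ are $(\overline{a}(s_i(\sigma)))_i$ and $(\overline{b}(s_i(\rho)))_i$. We denote them by $\mathbf{a}^{ij}, \mathbf{b}^{ij}$ for the shape $\theta_i \# \theta_j$, and by $\mathbf{a}^{\varepsilon}, \mathbf{b}^{\varepsilon}$ for $\varepsilon$.
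\end{definition}

Since the flags are monotone, $\overline{a}(c)$ is the flag $a_i$ of the lowest row containing a cell $(i,j)$ of content $c - 1$ with $j \le \mu_i$. Likewise $\overline{b}(c)$ is the flag $b_i$ of the highest row containing a cell $(i,j)$ of content $c$ with $j > \lambda_i$. This is how induced flags are described in \cite{ay26}. It also shows that the induced flags of $\lambda/\mu$ itself are $\mathbf{a}, \mathbf{b}$.

\subsection{Main formula}

\begin{theorem}[Hamel--Goulden-type formulas]\label{thm:main}
Let $\lambda/\mu$ be a positive or negative shape with $\sfG$-flags $\mathbf{a}, \mathbf{b}$. Let $\pi$ be a compatible pipe function, and let $(\theta_1, \ldots, \theta_k)$ be the corresponding decomposition. Then in $\mathcal{R}$ we have
\begin{equation}\label{eq:main}
\det \left[ (-1)^{\hp_{\theta_i \# \theta_j}} \, \sfG^{\mathbf{a}^{ij}, \mathbf{b}^{ij}}_{\theta_i \# \theta_j} \right]_{1 \le i,j \le k}
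= (-1)^{\hp_{\lambda/\mu}} \cdot \bigl(\sfG^{\mathbf{a}^{\varepsilon}, \mathbf{b}^{\varepsilon}}_{\varepsilon}\bigr)^{k-1} \cdot \sfG^{\mathbf{a}, \mathbf{b}}_{\lambda/\mu}.
\end{equation}
\end{theorem}

\begin{remark}\label{rem:conv}
A few definitions in \cite{ay26} are printed differently from the way they are used there, and we have followed their use. In particular, positive shapes have $\mu \subseteq \lambda$, a null strip is a common edge of the two boundaries and acts as a ribbon with no cells, and $b_i$ is an upper bound. The definition of trio tableaux in \cite{ay26} says ``at least'' $b_i$, but the lattice, the examples and the Jacobi--Trudi formulas of that paper use ``at most''. With a lower bound the formula would be false: for $\lambda = \mu = (0,0)$, $K = \varnothing$, $\mathbf{a} = (-\infty, -\infty)$ and $\mathbf{b} = (1,0)$, the monomial $x_1 x_2 u_{0,0} u_{0,1}$ would have coefficient $-1$ in the determinant.
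\end{remark}

\section{Bazin's identity}\label{sec:bazin}

Let $A$ be an $N \times N$ matrix over a commutative ring. We call the integers $\pm 1, \ldots, \pm N$ {\it labels}. For $c \in [N]$, let $w_c$ be the $c$-th column of $A$, and let $w_{-c} := (-1)^{c-1} e_c$, where $e_c$ is the $c$-th standard basis vector. For a set $J$ of $N$ labels, let $\Delta(J)$ be the determinant with columns $w_t$, $t \in J$, in increasing order of $t$. The following fact is standard, cf. \cite[\textsection\,3]{post}.

\begin{lemma}\label{lem:minors}
For $P, Q \subseteq [N]$ of equal size, the minor of $A$ with rows $P$ and columns $Q$ is
$$
\det A_{P,Q} = \Delta\bigl(Q \cup \{-c : c \in [N] \setminus P\}\bigr).
$$
\end{lemma}
\begin{proof}
Unless $P = [N]$, the first column on the right is $w_{-c}$ for the largest $c \notin P$. Expansion along it deletes row $c$ and gives the factor $(-1)^{c+1}(-1)^{c-1} = 1$. The rows above row $c$ keep their numbers, so we can repeat this until only $A_{P,Q}$ remains.
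\end{proof}

Disjoint pairs of labels are called {\it noncrossing} if the open interval between the members of any pair contains both or neither of the members of any other pair. The next lemma is Bazin's identity \cite{bazin} with its columns sorted. For other signed forms see \cite[\textsection\,3]{ky}, and \cite[Prop.~5.2]{post}, where signs are also expressed by crossings.

\begin{lemma}\label{lem:bazin}
Let $I$ be a set of $N$ labels such that $\Delta(I)$ is invertible. Let $\alpha_1, \ldots, \alpha_k \in I$ and $\beta_1, \ldots, \beta_k \notin I$ be distinct labels such that the pairs $\{\alpha_i, \beta_i\}$ are noncrossing. Put
$$
I_{ij} := (I \setminus \{\alpha_i\}) \cup \{\beta_j\}, \qquad J := (I \setminus \{\alpha_1, \ldots, \alpha_k\}) \cup \{\beta_1, \ldots, \beta_k\},
$$
and $\eta_{ij} := \sgn(\beta_j - \alpha_i)$. Then
$$
\det\left[\eta_{ij}\, \Delta(I_{ij})\right]_{1 \le i,j \le k} = \eta_{11} \cdots \eta_{kk} \cdot \Delta(I)^{k-1} \Delta(J).
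$$
\end{lemma}
\begin{proof}
Multiplying all vectors $w_t$ by the inverse of the matrix $(w_t)_{t \in I}$ divides both sides by $\Delta(I)^k$. So we may assume that $(w_t)_{t \in I}$ is the identity matrix. Let $z_{ij}$ be the coefficient of $w_{\alpha_i}$ in $w_{\beta_j}$. Let $n_{ij}$ be the number of elements of $I$ strictly between $\alpha_i$ and $\beta_j$.

If we overwrite the column $w_{\alpha_i}$ of the identity matrix by $w_{\beta_j}$, the determinant becomes $z_{ij}$. To sort the columns we move the new one past $n_{ij}$ others. Hence
$$
\Delta(I_{ij}) = (-1)^{n_{ij}} z_{ij}.
$$
If we overwrite $w_{\alpha_i}$ by $w_{\beta_i}$ for all $i$, the determinant becomes $\det[z_{ij}]$. To sort the columns we move the new ones in turn, the $i$-th from the place of $\alpha_i$ to the place of $\beta_i$. As the pairs are noncrossing, the earlier moves do not change the number of columns between these two places. Hence
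$$
\Delta(J) = (-1)^{n_{11} + \cdots + n_{kk}} \det[z_{ij}].
$$

Let $r(t)$ be the number of elements of $I$ less than $t$. Then $n_{ij} = r(\beta_j) - r(\alpha_i) - 1$ if $\alpha_i < \beta_j$, and $n_{ij} = r(\alpha_i) - r(\beta_j)$ otherwise. In both cases $\eta_{ij}(-1)^{n_{ij}} = (-1)^{r(\alpha_i) + 1}(-1)^{r(\beta_j)}$, which is a row sign times a column sign. Taking these signs out of the determinant gives
\[
\det\left[\eta_{ij} (-1)^{n_{ij}} z_{ij}\right] = \prod_{i=1}^k \eta_{ii} (-1)^{n_{ii}} \cdot \det[z_{ij}] = \eta_{11} \cdots \eta_{kk} \cdot \Delta(J). \qedhere
\]
\end{proof}

\section{Proof}\label{sec:proof}

\subsection{Summary of the proof}
In \textsection\,\ref{sec:lattice} and \textsection\,\ref{sec:flags} we show that all enumerators in \eqref{eq:main} are minors of one matrix. In \textsection\,\ref{sec:labels} we find the labels of these minors and check the hypotheses of Lemma~\ref{lem:bazin}. In \textsection\,\ref{sec:end} we apply that lemma.

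\subsection{The lattice}\label{sec:lattice}
For $p, q \in \ZZ$ let $H_{p,q} := \sfG_{(q)/(p)}$ be the unflagged enumerator of a one-row shape. The lattice in the next proof is essentially the horizontal case of the lattice in \cite{ay26}. There the Jacobi--Trudi formula is deduced from the main theorem, while we prove it first.

\begin{lemma}\label{lem:jt}
For every shape $\rho/\sigma$ we have $\sfG_{\rho/\sigma} = \det H_{S(\sigma), S(\rho)}$.
\end{lemma}
\begin{proof}
A monomial involves finitely many variables. So it suffices to prove, for every $d$, the identity in which all entries of $T^{\circ}$ and $T^{\bullet}$ are restricted to $[-d, d]$. Take horizontal copies of $\ZZ$, named from bottom to top
$$
d^{\circ}, (d-1)^{\circ}, \ldots, (-d)^{\circ}, \qquad 1, 2, \ldots, m, \qquad (-d)^{\bullet}, (-d+1)^{\bullet}, \ldots, d^{\bullet}.
$$
Join each vertex to the one directly above it by an upward edge of weight $1$. For each $c \in \ZZ$ add the edges
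$$
c+1 \xrightarrow{\ v_{r,r+c}\ } c \ \text{ on line } r^{\circ}, \qquad
c \xrightarrow{\ x_r\ } c+1 \ \text{ on line } r, \qquad
c+1 \xrightarrow{\ u_{r,r-c}\ } c \ \text{ on line } r^{\bullet}.
$$
This graph is acyclic, and only finitely many paths of a given degree start at a given vertex.

Consider a system of vertex-disjoint paths from the points $S(\sigma)$ of the lowest line to the points $S(\rho)$ of the highest line. On each line the paths occupy disjoint intervals, so they keep their order. Their first and last vertices on a line form sets $S(\xi)$ and $S(\xi')$ for some signatures $\xi, \xi'$. On this line, the $i$-th path from the right uses the edge between $c$ and $c+1$ exactly when row $i$ of $D(\xi, \xi')$ has a cell of content $c$. The intervals are disjoint exactly when $D(\xi, \xi')$ is a horizontal strip: for $\xi \subseteq \xi'$ the inequality $s_{i+1}(\xi') < s_i(\xi)$ says that $\xi'_{i+1} \le \xi_i$, and the case $\xi' \subseteq \xi$ is symmetric.

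Thus a system is the same as a chain of signatures in which $\sigma$ first loses horizontal strips named $d^{\circ}, \ldots, (-d)^{\circ}$, then gains strips named $1, \ldots, m$, and then loses strips named $(-d)^{\bullet}, \ldots, d^{\bullet}$ to become $\rho$. Filling each strip with its name gives a weight-preserving bijection onto the trio tableaux of shape $\rho/\sigma$.

For one-row shapes this shows that $H_{p,q}$ is the total weight of the paths from $p$ on the lowest line to $q$ on the highest. The LGV lemma states that in an acyclic graph the determinant of such path sums is the total weight of the vertex-disjoint systems, each taken with the sign of its permutation. Here only the identity permutation occurs, and the claim follows.
\end{proof}

\subsection{Flags as a specialization}\label{sec:flags}
Let $\varphi : \mathcal{R} \to \mathcal{R}$ be the ring homomorphism given by the substitution
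$$
v_{r, r+c} \mapsto 0 \quad \text{for } r > \overline{a}(c+1), \qquad u_{r, r-c} \mapsto 0 \quad \text{for } r > \overline{b}(c),
$$
with all other variables unchanged. (The lattice in \cite{ay26} is cut off by the same bounds.)

\begin{lemma}\label{lem:flags}
For every shape $\rho/\sigma$, the series $\varphi(\sfG_{\rho/\sigma})$ is the enumerator of $\rho/\sigma$ with its induced flags.
\end{lemma}
\begin{proof}
The weight of a trio tableau survives $\varphi$ exactly when each entry in a cell of content $c$ is at most $\overline{a}(c+1)$ in $T^{\circ}$, and at most $\overline{b}(c)$ in $T^{\bullet}$. Along a nonempty row $i$ of $T^{\circ}$ the entries weakly increase and their bounds weakly decrease. So only the last cell matters. It has content $s_i(\sigma) - 1$, and the condition says that all entries of the row are at most $\overline{a}(s_i(\sigma))$. Along a nonempty row $i$ of $T^{\bullet}$ the entries weakly decrease and their bounds weakly increase. So only the first cell matters. It has content $s_i(\rho)$, and the condition says that all entries of the row are at most $\overline{b}(s_i(\rho))$.
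\end{proof}

\subsection{Ribbons as exchanges}\label{sec:labels}
We now add one constant to all positions and contents, and to the indices of $H$, so that $S(\lambda)$, $S(\mu)$ and $K$ lie in some interval $[N]$. Then all $p_i$ and $q_i$ lie in $[N]$ too. To a shape $\rho/\sigma$ with $S(\rho), S(\sigma) \subseteq [N]$ we attach the set of labels
$$
J(\rho/\sigma) := S(\rho) \cup \{-c : c \in [N] \setminus S(\sigma)\}.
$$
Let $I := J(\varepsilon) = K \cup \{-c : c \in [N] \setminus K\}$, and define labels $\alpha_i \in I$ and $\beta_i \notin I$ by
$$
\alpha_i := \begin{cases} p_i, & \text{if } p_i \in K, \\ -p_i, & \text{if } p_i \notin K, \end{cases}
\qquad\qquad
\beta_i := \begin{cases} -q_i, & \text{if } q_i \in K, \\ q_i, & \text{if } q_i \notin K. \end{cases}
$$

\begin{lemma}\label{lem:entries}
For all $i, j \in [k]$ we have
$$
J(\theta_i \# \theta_j) = (I \setminus \{\alpha_i\}) \cup \{\beta_j\}, \qquad (-1)^{\hp_{\theta_i \# \theta_j}} = \sgn(\beta_j) \sgn(\beta_j - \alpha_i).
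$$
\end{lemma}
\begin{proof}
Write $p = p_i$, $q = q_j$ and $\theta_i \# \theta_j = \rho/\sigma$. The first claim says that
\begin{equation}\label{eq:sets}
S(\sigma) = (K \setminus \{q\}) \cup (\{p\} \setminus K), \qquad S(\rho) = (K \setminus \{p\}) \cup (\{q\} \setminus K).
\end{equation}
Interchanging $p$ and $q$ interchanges the right-hand sides, so we may assume that $p \le q$ and follow Definition~\ref{def:sh}. The rows of $\hat\theta$ have their left ends in the positions $K \cup \{-\infty\}$ and their right ends in the positions $K \cup \{+\infty\}$. The right end of a row has the same position as the left end of the row above it.

If $p \notin K$, rule (i) moves each left end with position less than $p$ to the right end of its row or to $p$, whichever comes first. So in the list of left ends, $-\infty$ is replaced by $p$. If $p \in K$, the last row is deleted, and rule (i) moves each remaining right end with position at most $p$ to the left end of its row. So $-\infty$ leaves the list of left ends and $p$ leaves the list of right ends. Symmetrically, if $q \notin K$ then $q$ replaces $+\infty$ among the right ends. If $q \in K$ then $+\infty$ leaves the right ends and $q$ leaves the left ends. Since $p \le q$, no end is affected twice, and we get \eqref{eq:sets}.

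For $p > q$, the hook pipes of $\theta_i \# \theta_j$ correspond to the changes of value in the sequence $\chi(q), \chi(q+1), \ldots, \chi(p)$. Hence $\hp_{\theta_i \# \theta_j}$ is odd if and only if $p > q$ and exactly one of $p, q$ lies in $K$. This is equivalent to $\alpha_i/\beta_j > 1$, that is, to $\beta_j(\beta_j - \alpha_i) < 0$.
\end{proof}

\begin{lemma}\label{lem:noncrossing}
The $2k$ labels $\alpha_i, \beta_i$ are distinct, the pairs $\{\alpha_i, \beta_i\}$ are noncrossing, and
$$
J(\lambda/\mu) = (I \setminus \{\alpha_1, \ldots, \alpha_k\}) \cup \{\beta_1, \ldots, \beta_k\}.
$$
\end{lemma}
\begin{proof}
For $c \in [N]$, give the label $c$ to the edge of $\partial\lambda$ in position $c$, and the label $-c$ to the edge of $\partial\mu$ in position $c$ (see Fig.~\ref{fig:labels}). In each tile draw the broken line through the centers of its cells. These lines are disjoint. They cross precisely the horizontal edges with positions in $K$ and the vertical edges with positions outside $K$. So they cross $\partial\lambda$ in the positions $S(\lambda) \mathbin{\triangle} K$ and $\partial\mu$ in the positions $S(\mu) \mathbin{\triangle} K$, where $\triangle$ is the symmetric difference. The labels of all the crossings therefore form the set $J(\lambda/\mu) \mathbin{\triangle} I$. By compatibility, the two common infinite rays of the boundaries are not crossed.

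Translate $\partial\lambda$ by a quarter of a cell diagonal, to the southeast if $\lambda/\mu$ is positive and to the northwest if it is negative. Each line still crosses the same labeled edges. The boundaries are now disjoint and enclose a band. The lines meet this band in $k$ disjoint arcs, one for each $\theta_i$, where a null strip gives an arc containing no cell center. Every crossing is an end of exactly one arc.

Let $\lambda/\mu$ be positive. A line enters the band either by moving right through $\partial\mu$, in a position outside $K$, or by moving up through $\partial\lambda$, in a position in $K$. So the $i$-th arc starts at the label $\alpha_i$. A line leaves either by moving right through $\partial\lambda$ or by moving up through $\partial\mu$, so the $i$-th arc ends at the label $\beta_i$. For a negative shape, the direction of travel is reversed and the two sides of the band are interchanged, so the same conclusions hold. Thus the labels $\alpha_i \in I$ and $\beta_i \notin I$ list $J(\lambda/\mu) \mathbin{\triangle} I$ without repetition, which gives the formula for $J(\lambda/\mu)$.

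Finally, cut off the two far ends of the band to get a topological disc. Going around it, southwest along $\partial\mu$ and then northeast along $\partial\lambda$, we meet the labels in the order $-N, \ldots, -1, 1, \ldots, N$. The ends of two disjoint arcs in a disc cannot alternate along its boundary. So the pairs $\{\alpha_i, \beta_i\}$ are noncrossing.
\end{proof}

\begin{example}\label{ex:labels}
Take $\lambda = (3,3,2)$, $\mu = (1,0,0)$ and $K = \{-2, 1, 2\}$, as in the example following the main formula in \cite[\textsection\,5]{ay26}. After adding $3$ to all positions we have $N = 6$ and
$$
I = \{-6, -3, -2, 1, 4, 5\}, \qquad J(\lambda/\mu) = \{-6, -5, -3, 3, 5, 6\}.
$$
The pairs $(\alpha_i, \beta_i)$ are $(1, 3)$, $(-2, -5)$ and $(4, 6)$, see Fig.~\ref{fig:labels}. The inequality $\alpha_i/\beta_j > 1$ holds only for $(i,j) = (3,1)$, so only this entry of the determinant has a minus sign.
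\end{example}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[y=-1cm, scale=1.15, font=\scriptsize]
\foreach \x/\y in {1/0, 2/0, 0/1, 1/1, 2/1, 0/2, 1/2} {
  \draw[gray, fill=black!6] (\x,\y) rectangle ++(1,1);
}
\draw[very thick] (-1,3) -- (0,3) -- (0,1) -- (1,1) -- (1,0) -- (4,0);
\draw[very thick] (0,3) -- (2,3) -- (2,2) -- (3,2) -- (3,0);
\draw[red, thick, ->] (0.5,3) -- (0.5,2.5) -- (2,2.5);
\draw[red, thick, ->] (0,1.5) -- (1.5,1.5) -- (1.5,0);
\draw[red, thick, ->] (2.5,2) -- (2.5,0.5) -- (3,0.5);
\node[left] at (0,2.5) {$-1$};
\node[left] at (0,1.5) {$-2$};
\node[above] at (0.35,1) {$-3$};
\node[left] at (1,0.4) {$-4$};
\node[above] at (1.5,0) {$-5$};
\node[above] at (2.5,0) {$-6$};
\node[below] at (0.5,3) {$1$};
\node[below] at (1.5,3) {$2$};
\node[right] at (2,2.55) {$3$};
\node[below] at (2.55,2) {$4$};
\node[right] at (3,1.5) {$5$};
\node[right] at (3,0.5) {$6$};
\node[font=\small] at (-0.5,0.4) {$\partial\mu$};
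\node[font=\small] at (3.5,2.6) {$\partial\lambda$};
\end{tikzpicture}
\caption{The labels and the three arcs in Example~\ref{ex:labels}.}
\label{fig:labels}
\end{figure}

\subsection{Concluding the proof}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply \textsection\,\ref{sec:bazin} to the matrix $A := [\varphi(H_{p,q})]_{p,q \in [N]}$. By Lemmas~\ref{lem:minors}, \ref{lem:jt} and \ref{lem:flags},
$$
\sfG^{\mathbf{a}^{\varepsilon}, \mathbf{b}^{\varepsilon}}_{\varepsilon} = \Delta(I), \qquad
\sfG^{\mathbf{a}^{ij}, \mathbf{b}^{ij}}_{\theta_i \# \theta_j} = \Delta(J(\theta_i \# \theta_j)), \qquad
\sfG^{\mathbf{a}, \mathbf{b}}_{\lambda/\mu} = \Delta(J(\lambda/\mu)).
$$
In particular, $\Delta(I)$ is invertible. By Lemmas~\ref{lem:entries} and \ref{lem:noncrossing}, we can use Lemma~\ref{lem:bazin}, and its sets are $I_{ij} = J(\theta_i \# \theta_j)$ and $J = J(\lambda/\mu)$. In the resulting identity, multiply the $j$-th column of the determinant and the factor $\eta_{jj}$ by $\sgn(\beta_j)$, for each $j$. By Lemma~\ref{lem:entries} we obtain
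$$
\det \left[ (-1)^{\hp_{\theta_i \# \theta_j}} \, \sfG^{\mathbf{a}^{ij}, \mathbf{b}^{ij}}_{\theta_i \# \theta_j} \right]_{1 \le i,j \le k}
= \prod_{i=1}^k (-1)^{\hp_{\theta_i \# \theta_i}} \cdot \bigl(\sfG^{\mathbf{a}^{\varepsilon}, \mathbf{b}^{\varepsilon}}_{\varepsilon}\bigr)^{k-1} \cdot \sfG^{\mathbf{a}, \mathbf{b}}_{\lambda/\mu}.
$$
The cells of $\theta_i \# \theta_i$ have the same contents as those of $\theta_i$, and if there are any, this shape has the same sign as $\lambda/\mu$. Since the ribbons $\theta_i$ partition $D(\lambda, \mu)$, we have $\sum_i \hp_{\theta_i \# \theta_i} = \hp_{\lambda/\mu}$. This proves \eqref{eq:main}.
\end{proof}

\section{Other matrices}\label{sec:spec}

After Lemma~\ref{lem:flags}, the proof used nothing about $A$ except that $\det A_{K,K}$ is invertible. So \eqref{eq:main} holds for any such matrix over a commutative ring, with the enumerator of each shape $\rho/\sigma$ replaced by $\det A_{S(\sigma), S(\rho)}$.

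This explains how \eqref{eq:main} differs from the classical formula. If $A$ is upper unitriangular, then $\det A_{K,K} = 1$, and the minor of a negative shape with at least one cell vanishes. For a positive shape $\lambda/\mu$, the empty-shape factor and all the signs then disappear. With the complete homogeneous symmetric functions $A_{p,q} = h_{q-p}(\mathbf{x})$ we recover the Hamel--Goulden determinant for skew Schur functions. For Grothendieck enumerators the paths of \textsection\,\ref{sec:lattice} move both left and right, so the matrix is in general not triangular, and the factor and the signs remain.

\end{document}
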